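\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Mc}{\mathcal M_c}
\newcommand{\pt}{\partial_t}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}

\begin{document}
\title[Teichm\"uller harmonic map flow: a short proof]{Teichm\"uller harmonic map flow:\\
A short proof of existence and uniqueness}
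\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teichm\"uller harmonic map flow moves a map from a closed surface together with a constant
curvature metric on that surface. Rupflin proved that it has a weak solution which exists until
the metric degenerates, is smooth except at finitely many bubbling times, and is the only weak
solution with non-increasing energy. We give a short proof of this theorem, the same for every
genus. From Teichm\"uller theory we need only the dimension of the space of holomorphic quadratic
differentials. The regularity of weak solutions required for uniqueness is proved directly,
without moving frames or gauge transformations.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected oriented surface of genus $\gamma$, and $N$ is a closed
Riemannian manifold, isometrically embedded in $\R^n$. We write $\Mc$ for the set of smooth metrics
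on $M$ with Gauss curvature $c=1$, $0$ or $-1$, according to the genus, normalised to have area one
if $c=0$. For $g\in\Mc$ let $\ell(g)=2\inj(g)$ be the length of a shortest closed geodesic.

In order to deform maps into branched minimal immersions, Rupflin and Topping \cite{RT} introduced a
gradient flow of the energy
\[
E(u,g)=\frac12\int_M|du|_g^2\,dv_g
\]
in which both $u:M\to N$ and $g\in\Mc$ move. With a coupling constant $\eta>0$, it reads
\begin{subequations}\label{flow}
\begin{align}
\pt u&=\tau_g(u)=\Delta_gu+A_g(u)(du,du),\label{flow-u}\\
\pt g&=\tfrac{\eta^2}{4}\Rea\big(P_g^H\Phi(u,g)\big).\label{flow-g}
\end{align}
\end{subequations}
The term $A_g(u)(du,du)=g^{ij}A(u)(\partial_iu,\partial_ju)$ comes from the second fundamental form
of $N$ and is normal to $N$. The Hopf differential is
$\Phi(u,g)=(|u_x|^2-|u_y|^2-2i\,u_x\cdot u_y)\,dz^2$ in a conformal coordinate $z=x+iy$, and $P_g^H$
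projects $L^2$-orthogonally onto the holomorphic quadratic differentials.

The purpose of this paper is to give a simpler proof of the following result.

\begin{thm}[Rupflin \cite{R}]\label{thm:main}
For every $(u_0,g_0)\in C^\infty(M,N)\times\Mc$, the flow \eqref{flow} has a weak solution $(u,g)$
with these initial data on a maximal interval $[0,T)$, $0<T\le\infty$, such that:
\begin{enumerate}
\item[(i)] The solution is smooth except at finitely many times $T_i\in(0,T)$. As $t\nearrow T_i$,
energy concentrates at the points of a finite set $S(T_i)$. At each of these points, rescalings of
$u(t)$ along a sequence of times $t\nearrow T_i$ converge to a non-constant harmonic map
$\R^2\cup\{\infty\}\cong S^2\to N$.
\item[(ii)] As $t\to T_i$, the maps $u(t)$ converge to $u(T_i)\in H^1(M,N)$ weakly in $H^1$ and in
$C^\infty_{loc}(M\setminus S(T_i))$. The curve $g:[0,T)\to\Mc$ is locally Lipschitz in every $C^m$
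norm, also across the times $T_i$.
\item[(iii)] The solution has non-increasing energy.
\item[(iv)] If $T<\infty$, then $\ell(g(t))\to0$ as $t\nearrow T$.
\end{enumerate}
Every weak solution with the same initial data and non-increasing energy is a restriction of
$(u,g)$.
\end{thm}

\begin{defn}
A \emph{weak solution} on $[0,T)$ consists of a map $u\in H^1_{loc}(M\times[0,T),N)$ which satisfies
\eqref{flow-u} distributionally, and a curve $g:[0,T)\to\Mc$ which is continuous and piecewise $C^1$
in every $C^m$ norm and satisfies \eqref{flow-g} where it is $C^1$. Piecewise $C^1$ means $C^1$
outside a locally finite set of times. We always take the representative of $u$ that is continuous
in time with values in $L^2(M)$. The solution has \emph{non-increasing energy} if
$t\mapsto E(u(t),g(t))$ is finite and non-increasing on $[0,T)$.
\end{defn}

The proof also covers $u_0\in H^1(M,N)$, apart from smoothness at $t=0$. As in \cite{R}, it exhibits
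one bubble at each singular point; Remark \ref{rmk:tree} explains how to obtain the whole bubble
tree.

For $\gamma=0$ the metric does not move, and the theorem is due to Struwe \cite{Struwe} and Freire
\cite{Freire}. For $\gamma=1$ existence is due to Ding, Li and Liu \cite{DLL}. The proof in \cite{R}
for $\gamma\ge2$ works on Banach manifolds of hyperbolic metrics. It uses the slice theorem, the
Weil--Petersson distance, Mumford compactness and the Ebin--Palais theorem. Rupflin and Topping
\cite{RT2} later derived bounds for smooth horizontal curves from interior elliptic estimates; see
also \cite{BR}. Rupflin, Struwe and Wright \cite{RSW} have recently constructed a related free
boundary flow by a fixed point argument on manifolds of Sobolev metrics. Our proof differs from that
of \cite{R} in three ways.

First, we do not confine the metrics to $\Mc$. For any metric, the admissible velocities form the
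kernel of one elliptic operator, and the dimension of this kernel is fixed. The projection in
\eqref{flow-g} therefore depends smoothly on $g$, by a principle that goes back to Kodaira and
Spencer \cite{KS}. Interior estimates for the same operator, used in the spirit of \cite{RT2}, give
all the bounds on the metric.

Second, this freedom lets us advance the metric along Euler polygons. One compactness argument then
both starts the flow and restarts it after a singularity. The overall strategy remains Struwe's, but
Schoen's point selection \cite{Schoen} yields both the gradient bound and the bubbles, so no higher
order energy estimates are needed.

Third, the uniqueness proof in \cite{R} quotes the fact that an $H^1$ map with tension in $L^2$
belongs to $H^2$ \cite{R08}. This fact contains H\'elein's regularity theorem, and its usual proofs
rest on Coulomb frames \cite{Helein} or on Rivi\`ere's gauge \cite{Riviere,ST}. We prove the estimate
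that is needed by testing the equation with tangent vector fields that solve a linear $\db$-equation.
Tangency alone makes these fields bounded, by the computation in polar coordinates behind Wente's
inequality \cite{Wente}. The $\db$-operator on $u^*TN$ is a familiar tool here, and the closest work
is that of H\'elein \cite[Chapter 4]{Helein} and Sharp \cite{Sharp}, who obtain bounded solutions
after passing to a Coulomb gauge. We are not aware of an earlier use of the direct bound. A different
frame-free approach to almost harmonic maps, by Campanato iteration, is developed in \cite{DF}.

Besides linear analysis, the Riemann--Roch theorem and local solvability of \eqref{flow-u} for
prescribed smooth metrics, we use two classical facts, on which \cite{R} also relies.
\begin{itemize}
\item On a compact surface $\Sigma$, with or without boundary, $C^\infty(\Sigma,N)$ is dense in
$H^1(\Sigma,N)$ \cite[Section 4]{SchU}.
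\item A smooth harmonic map $\R^2\to N$ of finite energy extends smoothly to $S^2$. Unless it is
constant, its energy is at least a number $\eps^*=\eps^*(N)>0$ \cite[Section 3]{SaU}.
\end{itemize}

\medskip\noindent\textbf{Outline of the paper}\\
Section \ref{sec:horizontal} contains the two statements about the metric that we need. Solutions
are constructed in Section \ref{sec:existence}. Section \ref{sec:uniqueness}, which is independent of
Section \ref{sec:existence}, proves uniqueness. The test fields used there are constructed in the
appendix.

\section{Horizontal curves}\label{sec:horizontal}

Let $g$ be any smooth metric on $M$, and write $h^\circ$ for the trace-free part of a symmetric
$2$-tensor $h$. Taking real parts identifies quadratic differentials with trace-free symmetric
tensors, isometrically up to a constant factor. The holomorphic ones correspond to the
\emph{horizontal space}
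\[
H(g)=\{h:\ \tr_gh=0,\ \Div_gh=0\},
\]
see \cite{Tromba}. By Riemann--Roch its dimension is $0$, $2$ or $6\gamma-6$ for $\gamma=0$,
$\gamma=1$ or $\gamma\ge2$, independently of $g$. Let $P_g$ be the $L^2(g)$-orthogonal projection onto
$H(g)$. As $H(g)$ is spanned by finitely many smooth tensors, $P_g$ is defined on $L^1$. Since
$\Rea\Phi(u,g)=2(du\otimes du)^\circ$, equation \eqref{flow-g} becomes
\begin{equation}\label{eq:k}
\pt g=P_gk(u),\qquad k(u):=\tfrac{\eta^2}{2}\,du\otimes du,\qquad
\norm{k(u)}_{L^1(g)}\le\eta^2E(u,g).
\end{equation}
The variations of the area form and of the Gauss curvature $K_g$ in a direction $h$ are
$\frac12\tr h\,dv_g$ and $\frac12(\Div\Div h-\Delta\tr h-K_g\tr h)$. Hence a \emph{horizontal curve},
that is, one with $\pt g\in H(g)$, preserves both. In particular it stays in $\Mc$ if it starts there.

Let $X^m$ be the Banach space of symmetric $2$-tensors of class $C^{m,1/2}$.

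\begin{prop}\label{prop:smooth}
Let $g_0$ be a smooth metric and $m\ge2$. There are a neighbourhood $W$ of $g_0$ in $X^m$ and a
smooth, bounded, Lipschitz map $W\to\mathcal L(L^1,X^m)$ whose value at each smooth $g\in W$ is $P_g$.
\end{prop}

In the next statement the norm of $X^m$ is defined by the metric $g_0$, its connection and its
parallel transport, so that it dominates $\sup|\cdot|_{g_0}$. We allow a delay $\sigma$ in order to
cover Euler polygons as well as horizontal curves.

\begin{prop}\label{prop:curves}
Given $\iota,\Lambda>0$, there are $\delta>0$ and constants $C_m$ with the following property. Let
$g_0\in\Mc$ with $\inj(g_0)\ge\iota$. Let $g(t)$, $0\le t\le T'\le\delta$, be a curve of smooth
symmetric tensors with $g(0)=g_0$, continuous and piecewise $C^1$ in every $X^m$. Suppose that for all
but finitely many $t$
\[
\pt g(t)=P_{g(\sigma)}k,\qquad\norm{k}_{L^1(g(\sigma))}\le\Lambda,
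\]
for some $k=k(t)$ and some $\sigma=\sigma(t)\in[0,t]$ at which $g(\sigma)$ is a metric. Then
\begin{equation}\label{eq:controlled}
\tfrac12g_0\le g(t)\le2g_0,\qquad\norm{\pt g(t)}_{X^m}\le C_m\quad\text{for all }m.
\end{equation}
\end{prop}

Both propositions are proved using the elliptic operator
\[
L_gh=\na^*\na h+2K_gh^\circ+(\tr_gh)\,g .
\]
The Weitzenb\"ock formula for trace-free symmetric tensors on a surface,
$\int|\na h^\circ|^2+2K_g|h^\circ|^2=2\int|\Div h^\circ|^2$, gives
\[
\langle L_gh,h\rangle_{L^2}
=2\norm{\Div h^\circ}_{L^2}^2+\tfrac12\norm{d\tr h}_{L^2}^2+\norm{\tr h}_{L^2}^2 .
\]
So $L_g$ is self-adjoint and non-negative, and its kernel is $H(g)$. In coordinates,
\begin{equation}\label{eq:L}
L_gh=-g^{ij}\partial_i\partial_jh+B_1(g,\partial g)\,\partial h+B_0(g,\partial g,\partial^2g)\,h,
\end{equation}
where $B_0$ and $B_1$ are smooth and $B_0$ is affine in $\partial^2g$.

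\begin{proof}[Proof of Proposition \ref{prop:smooth}]
The operator $L_{g_0}+P_{g_0}:X^m\to X^{m-2}$ is injective and Fredholm of index zero, so it is
invertible. By \eqref{eq:L}, $L_g+P_{g_0}$ is invertible for all $g$ near $g_0$ in $X^m$, and its
inverse depends smoothly on $g$. Fix a basis $(\theta_a)$ of $H(g_0)$ and set
\[
\Theta_a(g)=(L_g+P_{g_0})^{-1}\theta_a\in X^m .
\]
If $g$ is smooth and $h\in H(g)$, then $(L_g+P_{g_0})h=P_{g_0}h\in H(g_0)$. Thus $H(g)$ lies in the
span of the $\Theta_a(g)$, and equals it because the dimensions agree. Therefore
\[
P_gk=\sum_{a,b}G^{ab}(g)\,\langle k,\Theta_a(g)\rangle_{L^2(g)}\,\Theta_b(g),
\]
where $(G^{ab})$ is the inverse of the $L^2(g)$-Gram matrix of the $\Theta_a(g)$. This formula defines
a smooth map into $\mathcal L(L^1,X^m)$, which is bounded and Lipschitz on a small ball $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curves}]
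We may assume $\iota\le1$. All $g_0$-balls of radius $\iota$ are isometric to one model ball, so
estimates in normal coordinates on them do not otherwise depend on $g_0$.

Let $g$ be a smooth metric with $\norm{g-g_0}_{X^2}\le\frac12$, let $h=P_gk$ and let $m\ge2$. We
allow $C$ to depend on $\iota$, $m$ and an upper bound for $\norm{g}_{X^m}$. Interior Schauder
estimates for $L_gh=0$ give $\norm{h}_{X^m}\le C\norm{h}_{L^2}$. Since
$\norm{h}_{L^2(g)}^2=\langle k,h\rangle_{L^2(g)}\le C\norm{k}_{L^1}\norm{h}_{X^m}$, it follows that
\begin{equation}\label{eq:P1}
\norm{P_gk}_{X^m}\le C\norm{k}_{L^1}.
\end{equation}
The last two terms of \eqref{eq:L} have $C^{m-1,1/2}$ norm at most
$C(1+\norm{g}_{X^{m+1}})\norm{h}_{X^m}$. A second application of the Schauder estimates gives
\begin{equation}\label{eq:P2}
\norm{P_gk}_{X^{m+1}}\le C(1+\norm{g}_{X^{m+1}})\norm{k}_{L^1}.
\end{equation}

Now consider the curve. Until it first leaves the ball $\norm{g-g_0}_{X^2}\le\frac12$, its speed in
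$X^2$ is at most $C(\iota)\Lambda$, by \eqref{eq:P1}. With $\delta=1/(4C(\iota)\Lambda)$ it therefore
never leaves this ball. If the curve is bounded in $X^m$, then \eqref{eq:P2} and Gronwall's lemma,
applied to $\sup_{[0,t]}\norm{g}_{X^{m+1}}$, bound $g$ and $\pt g$ in $X^{m+1}$. Induction on $m$
proves \eqref{eq:controlled}.
\end{proof}

\section{Existence of solutions}\label{sec:existence}

We abbreviate $E(t)=E(u(t),g(t))$ and write $E(t;U)$ for the part of this energy in $U\subset M$.
Existence follows from two lemmas.

\begin{lemma}\label{lem:start}
For every $(u_0,g_0)\in H^1(M,N)\times\Mc$ there is a weak solution with these initial data and
non-increasing energy on some interval $[0,\delta_0)$. It is smooth for $t>0$, and $g$ is Lipschitz in
every $X^m$. If $u_0$ is smooth on an open set $U$, then $u(t)\to u_0$ in $C^\infty_{loc}(U)$ as
$t\searrow0$. If $U=M$, the solution is smooth up to $t=0$.
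\end{lemma}

\begin{lemma}\label{lem:sing}
Let $(u,g)$ be a smooth solution on $(T_0,T_1)$, where $T_1<\infty$ and
$\limsup_{t\nearrow T_1}\ell(g(t))>0$. Then $g$ is Lipschitz near $T_1$ in every $X^m$, with a limit
$g(T_1)\in\Mc$. There is a finite set $S$ such that $u(t)$ converges to a map $u(T_1)$ weakly in $H^1$
and in $C^\infty_{loc}(M\setminus S)$. At each point of $S$ energy concentrates and a harmonic sphere
forms as in Theorem \ref{thm:main}(i), and
\begin{equation}\label{eq:drop}
E(T_1)\le\lim_{t\nearrow T_1}E(t)-\eps^*\,\#S .
\end{equation}
\end{lemma}

We note that if a solution is $C^l$ in time with values in every $C^m(M)$, then so are $\tau_g(u)$
and, by Proposition \ref{prop:smooth}, $P_gk(u)$. By induction on $l$,
\begin{equation}\label{eq:boot}
\text{a solution that is continuous in time in every $C^m$ norm is smooth.}
\end{equation}

\begin{proof}[Proof of the existence part of Theorem \ref{thm:main}]
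Start the flow by Lemma \ref{lem:start} and extend it to a maximal smooth solution on $[0,T_1)$. If
$T_1=\infty$, or if $\ell(g(t))\to0$, we are done. Otherwise apply Lemma \ref{lem:sing} and restart
from $(u(T_1),g(T_1))$ by Lemma \ref{lem:start}. The two pieces are in $H^1$ and have the same trace at
$T_1$, so together they form a weak solution, which satisfies (i)--(iii). The set $S$ is not empty,
for otherwise this solution would be smooth across $T_1$ by \eqref{eq:boot}. Now repeat the argument.
Each singular time costs at least the energy $\eps^*$, so after finitely many steps we reach a time
$T$ as in (iv). No weak solution extends beyond $T$, since its metric would be continuous there.
\end{proof}

To prove the lemmas, we first consider classical solutions of \eqref{flow-u} alone, for a given curve
of metrics that satisfies \eqref{eq:controlled} on an interval of length at most $\delta$. Balls,
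exponential maps and unlabelled norms refer to $g_0$. Constants may depend on $N$, $g_0$, $\delta$ and
the $C_m$. We use the following standard facts; see \cite[Chapters IV and VII]{Lieberman} and
\cite[Chapter 5]{LW}.

\begin{enumerate}
\item[(P1)] On a coordinate cylinder, let $g$ be uniformly elliptic, with bounds on all spatial
derivatives of $g$ and $\pt g$. Then a bound on $|du|$ gives bounds on all spatial derivatives of $u$
and $\pt u$ away from the parabolic boundary. These bounds extend to the initial time in the spatial
interior, if all derivatives of the initial map are bounded. Indeed, $\pt u-\Delta_gu$ is bounded, so
the $W^{2,1}_p$ estimates make $du$ H\"older continuous, and Schauder estimates then apply to the
equation and its spatial derivatives.
\item[(P2)] If $g$ is also smooth in time, then \eqref{flow-u} with a smooth initial map has a smooth
solution, which continues as long as $\sup|du|$ stays bounded.
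\end{enumerate}

For $\varphi\in C^\infty(M,[0,1])$ put $E_\varphi(t)=\frac12\int\varphi^2|du|_g^2\,dv_g$. Differentiating
and integrating by parts, we find
\begin{equation}\label{eq:local}
\begin{aligned}
\frac{d}{dt}E_\varphi&=-\int\Big(\varphi^2|\pt u|^2+2\varphi\langle d\varphi,du\rangle_g\cdot\pt u
+\tfrac12\varphi^2\langle(du\otimes du)^\circ,\pt g\rangle_g\Big)dv_g\\
&\le C_*\big(1+\sup|d\varphi|^2\big)E(t).
\end{aligned}
\end{equation}
If $g$ also solves \eqref{eq:k}, the case $\varphi=1$ is the energy identity
\begin{equation}\label{eq:energy}
E'(t)=-\norm{\pt u}_{L^2(g)}^2-\eta^{-2}\norm{\pt g}_{L^2(g)}^2 .
\end{equation}

Next we recall the point selection. Let $Q_r(x,t)=\overline{B_r(x)}\times[t-r^2,t]$, where
$r\le r_0:=\min\{1,\frac12\inj(g_0)\}$. Suppose that $u$ is defined on $Q_r(x,t)$ and that
$r|du(x,t)|\ge2R$ for some $R\ge1$. Let $(x',t')$ maximise $\varrho|du|$ on $Q_r(x,t)$, where
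\[
\varrho(y,s)=r-\max\{\dist(y,x),\sqrt{t-s}\,\},
\]
and put $\lambda=1/|du(x',t')|$. Then $\varrho(x',t')\ge2R\lambda$. On $Q_{R\lambda}(x',t')$ the
triangle inequality gives $\varrho\ge\frac12\varrho(x',t')$. So this cylinder lies in $Q_r(x,t)$, and
$|du|\le2/\lambda$ on it. The map
\begin{equation}\label{eq:rescale}
v(y,s)=u\big(\exp_{x'}(\lambda y),\,t'+\lambda^2s\big),\qquad|y|\le R,\quad-R^2\le s\le0,
\end{equation}
therefore satisfies $|dv|\le C$ and $|dv(0,0)|=1$. It solves \eqref{flow-u} for the metric with
coefficients $g_{ij}(\lambda y,t'+\lambda^2s)$, to which (P1) applies uniformly because $\lambda\le1$.

\begin{lemma}\label{lem:eps}
There is $\eps_0>0$ such that a solution on $Q_r(x,t)$, $r\le r_0$, with $E(s;B_r(x))\le\eps_0$ for all
$s\in[t-r^2,t]$ satisfies $|du(x,t)|\le2/r$.

If instead the solution starts at time $0$ and $t<r^2$, the same conclusion holds, provided that the
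energy bound holds on $[0,t]$ and that $r|du(0)|+r^2|\na^2u(0)|\le1$ on $B_r(x)$.
\end{lemma}

\begin{proof}
Otherwise form $v$ as in \eqref{eq:rescale} with $R=1$. By (P1), $dv(\cdot,0)$ satisfies a uniform
H\"older bound near the origin, so $|dv(\cdot,0)|\ge\frac12$ on a disc of definite size. By scale
invariance $E(t';B_r(x))$ is at least a fixed positive constant. This is a contradiction if $\eps_0$
is small.

In the second case, make the same selection with all cylinders cut off at time $0$. If the cylinder of
$v$ is cut off, then $v$ is uniformly bounded in $C^2$ at its initial time, because $\lambda\le r$. The
$W^{2,1}_p$ estimate up to the initial time gives the same H\"older bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:start}]
Choose smooth maps $u_{0,j}:M\to N$ converging to $u_0$ in $H^1$ and in $C^\infty_{loc}(U)$. (The
approximation in \cite{SchU}, by mollifying and projecting to $N$, has both properties.) Let $E_0>0$
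bound their energies. Apply Proposition \ref{prop:curves} with $\iota=\inj(g_0)$ and
$\Lambda=2\eta^2E_0$; this fixes $\delta$, the $C_m$, $C_*$ and $\eps_0$. By the strong convergence,
there is $r\le r_0/2$ such that every $u_{0,j}$ has energy at most $\eps_0/2$ on every ball $B_{2r}(x)$.
Choose $\delta_0\in(0,\delta]$ with
\[
e^{C_*\delta_0}\le2,\qquad 2C_*(1+4r^{-2})E_0\,\delta_0\le\eps_0/2 .
\]

For fixed $j$ let $t_i=i\delta_0/j$. We construct $(u_j,g_j)$ step by step, starting from
$(u_{0,j},g_0)$. Suppose it is defined on $[0,t_i]$, $i<j$, with energy at most $2E_0$. Put
\[
g_j(t)=g_j(t_i)+(t-t_i)\,P_{g_j(t_i)}k(u_j(t_i)),\qquad t_i\le t\le t_{i+1}.
\]
By Proposition \ref{prop:curves}, $g_j$ satisfies \eqref{eq:controlled} on $[0,t_{i+1}]$. Continue $u_j$
as a solution of \eqref{flow-u} for this metric, using (P2). Integrate \eqref{eq:local} from time $0$,
first with $\varphi=1$ and then with a cut-off between $B_r(x)$ and $B_{2r}(x)$ with $|d\varphi|\le2/r$.
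As long as $u_j$ exists, we get
\begin{equation}\label{eq:scheme}
E(t)\le e^{C_*t}E(u_{0,j},g_0)\le2E_0,\qquad E(t;B_r(x))\le\eps_0\quad\text{for all }x.
\end{equation}
Lemma \ref{lem:eps} gives $|du_j(t)|\le2/\min\{r,\sqrt t\}$. Hence $u_j$ exists up to $t_{i+1}$, which
completes the step.

By (P1), all spatial derivatives of $u_j$ and $\pt u_j$ are bounded, uniformly in $j$, on compact
subsets of $M\times(0,\delta_0]$. The same holds on compact subsets of $U\times[0,\delta_0]$, since there
the second part of Lemma \ref{lem:eps} applies with a smaller radius independent of $j$. Moreover
$\pt u_j$ is bounded in $L^2(M\times[0,\delta_0])$, by the first line of \eqref{eq:local}. A subsequence
therefore converges to a pair $(u,g)$ in which $g$ is Lipschitz in every $X^m$, and
$u\in H^1(M\times[0,\delta_0])$ solves \eqref{flow-u} and attains $u_0$ in $L^2$ and in
$C^\infty_{loc}(U)$.

Proposition \ref{prop:smooth}, applied at the metric $g(t)$, shows that
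$\pt g_j(t)\to P_{g(t)}k(u(t))$ for almost every $t$. By dominated convergence,
\[
g(t)=g_0+\int_0^tP_{g(s)}k(u(s))\,ds .
\]
So $g$ is horizontal and stays in $\Mc$, and \eqref{eq:boot} gives the asserted smoothness. The energy
is non-increasing for $t>0$ by \eqref{eq:energy}, and $\limsup_{t\searrow0}E(t)\le E(0)$ by
\eqref{eq:scheme}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sing}]
By \eqref{eq:energy}, near $T_1$ the energy is bounded by some $E_0>0$, and $\pt u$ is square integrable
in space-time. Choose $\iota>0$ with $2\iota<\limsup\ell(g(t))$, and let $\delta$ be given by Proposition
\ref{prop:curves} for $\Lambda=\eta^2E_0$. Pick $t_0>T_1-\delta$ close to $T_1$ with
$\inj(g(t_0))\ge\iota$. Then \eqref{eq:controlled} holds on $[t_0,T_1)$ with $g_0:=g(t_0)$. This proves
the claims about $g$. The maps $u(t)$ converge in $L^2$, and hence weakly in $H^1$, to a map $u(T_1)$.

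Let $S$ be the set of points $x$ such that $|du|$ is unbounded on $B_r(x)\times[t_0,T_1)$ for every
$r>0$. Away from $S$ the convergence is smooth by (P1).

Given $x\in S$, choose $(x_j,t_j)\to(x,T_1)$ with $|du(x_j,t_j)|\to\infty$. Perform the point selection
in $Q_{r_j}(x_j,t_j)$ with $r_j=|du(x_j,t_j)|^{-1/2}$ and $R_j=1/(2r_j)\to\infty$. By (P1), a subsequence
of the maps $v_j$ in \eqref{eq:rescale} converges locally uniformly on $\R^2\times(-\infty,0]$, with all
spatial derivatives, to a map $v$ with $|dv(0,0)|=1$. Scaling gives
\[
\iint|\partial_sv_j|^2\,dy\,ds\le C\int_{t_j-r_j^2}^{T_1}\norm{\pt u}_{L^2}^2\,dt\longrightarrow0 .
\]
Thus $v$ does not depend on time, and it is harmonic for the constant metric $g(T_1)|_x$ on $T_xM$. Its
energy is at most $E_0$, so it extends to a harmonic sphere of energy at least $\eps^*$.

By \eqref{eq:local}, each $E_\varphi(t)$ has a limit as $t\nearrow T_1$. If $\varphi=1$ near a point of
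$S$, the sphere just found shows that this limit is at least $\eps^*$. Using cut-offs with disjoint
supports, we get $\#S\le E_0/\eps^*$. Letting the supports shrink to the points of $S$, and using the
smooth convergence elsewhere, we get \eqref{eq:drop}.
\end{proof}

\begin{rmk}\label{rmk:tree}
The whole bubble tree at $x\in S$ is obtained as for the harmonic map flow. Let $\mu$ be the energy lost
at $x$. As $\norm{\pt u}_{L^2}^2$ is integrable, there are $t_j\nearrow T_1$ with
$\lambda_j\norm{\pt u(t_j)}_{L^2}\to0$, where $\lambda_j=\sqrt{T_1-t_j}$. Dilate $u(t_j)$ by $\lambda_j$
in the standard conformal coordinate of $g(t_j)$ centred at $x$. The resulting maps of the unit disc
have tension tending to zero in $L^2$. For cut-offs $\varphi_j$ around $x$ at scale comparable to
$\lambda_j$, the first line of \eqref{eq:local} gives
\[
\Big|E_{\varphi_j}(t_j)-\lim_{t\nearrow T_1}E_{\varphi_j}(t)\Big|
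\le C\int_{t_j}^{T_1}\big(1+\norm{\pt u}_{L^2}^2+\lambda_j^{-1}\norm{\pt u}_{L^2}\big)dt\longrightarrow0 .
\]
So the energy of the dilated maps on every disc about the origin tends to $\mu$. For sequences with
bounded energy and tension tending to zero in $L^2$, Ding and Tian \cite{DT} show that, along a
subsequence, the energy concentrating at a point is carried exactly by finitely many harmonic spheres.
Here they form a tree of total energy $\mu$.
\end{rmk}

\section{Uniqueness of weak solutions}\label{sec:uniqueness}

A map $v\in H^1(M,N)$ solves $\tau_g(v)=f\in L^2$ weakly if
\begin{equation}\label{eq:weak}
\int\big(\langle dv,d\phi\rangle_g+f\cdot\phi\big)\,dv_g=\int A_g(v)(dv,dv)\cdot\phi\,dv_g
\end{equation}
for all smooth $\phi$, and then by mollification for all $\phi\in H^1\cap L^\infty$. A weak solution of
the flow satisfies this at almost every time, with $f=\pt u(t)$. Following \cite{R,R08}, we apply an
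elliptic estimate on each such time slice.

\begin{prop}\label{prop:L4}
There are $\eps_1>0$ and $C$, depending only on $N$, with the following property. Let $g\in\Mc$ and
$0<r<\min\{1,\inj(g)\}$. If $v\in H^1(M,N)$ solves $\tau_g(v)=f\in L^2$ weakly and has energy at most
$\eps_1$ on every ball of radius $r$, then
\[
\int|dv|_g^4\,dv_g\le C\big(1+E(v,g)^2\big)\big(r^{-2}+\norm{f}_{L^2(g)}^2\big).
\]
\end{prop}

Granting this, uniqueness follows from the Gronwall argument of \cite{Struwe,R}. We shorten it slightly
by using that $A$ is normal to $N$, a well-known device; see for instance \cite{Wang}.

\begin{proof}[Proof of the uniqueness part of Theorem \ref{thm:main}]
Let $(u_1,g_1)$ and $(u_2,g_2)$ be weak solutions with non-increasing energy. By continuity in time, it
suffices to show that if they agree at a time $t_0$, they agree on some interval $I=[t_0,t_0+\delta]$.
Norms refer to $g_1(t_0)$. Both curves of metrics are horizontal, so they have the same area form,
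independent of time, which we omit.

As $t\searrow t_0$, we have $u_i(t)\to u_i(t_0)$ in $L^2$ and weakly in $H^1$. The convergence is strong
in $H^1$, because $g_i$ is continuous and the energy does not increase. So if $I$ is short, Proposition
\ref{prop:L4} applies to $u_i(t)$ for almost every $t\in I$ with one fixed radius $r$. Since
$\pt u_i\in L^2(M\times I)$, we conclude that
\[
V:=|du_1|+|du_2|\in L^4(M\times I).
\]
We may also assume that both metrics stay in the set $W$ of Proposition \ref{prop:smooth} for $m=2$.

Put $w=u_1-u_2$ and $b=\norm{g_1-g_2}_{X^2}$. The energies are bounded, so
$\norm{k(u_1)-k(u_2)}_{L^1}\le C\norm{dw}_{L^2}$. By Proposition \ref{prop:smooth}, $b$ is Lipschitz and
\[
b'\le Cb+C\norm{dw}_{L^2}.
\]
For $p,q\in N$, the component of $p-q$ normal to $N$ at $p$ has length at most $C|p-q|^2$. Hence
$|A_{g_i}(u_i)(du_i,du_i)\cdot w|\le CV^2|w|^2$. Take $\phi=w$ in \eqref{eq:weak} for both maps and
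subtract. For almost every $t\in I$ this gives
\[
\frac12\frac{d}{dt}\norm{w}_{L^2}^2+\int|dw|_{g_1}^2
\le Cb\norm{dw}_{L^2}+C\norm{V}_{L^4}^2\norm{w}_{L^4}^2 .
\]
Now use Ladyzhenskaya's inequality
$\norm{w}_{L^4}^2\le C\norm{w}_{L^2}(\norm{w}_{L^2}+\norm{dw}_{L^2})$, add the inequality for $bb'$, and
absorb the terms containing $dw$. We obtain
\[
\frac{d}{dt}\big(\norm{w}_{L^2}^2+b^2\big)\le C\big(1+\norm{V}_{L^4}^4\big)\big(\norm{w}_{L^2}^2+b^2\big).
\]
The first factor on the right is integrable over $I$, so $w=0$ and $b=0$ on $I$.
\end{proof}

It remains to prove Proposition \ref{prop:L4}. Let $D\subset\CC$ be the unit disc, and write
$\partial=\frac12(\partial_x-i\partial_y)$ and $\db=\frac12(\partial_x+i\partial_y)$. We extend the
Euclidean product bilinearly to $\CC^n$. For a map $v$ into $N$, let $\Pi(z)$ be the orthogonal
projection of $\R^n$ onto $T_{v(z)}N$, a real symmetric matrix which also acts on $\CC^n$. The next
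lemma, proved in the appendix, supplies the test fields.

\begin{lemma}\label{lem:test}
There are $\eps_1=\eps_1(N)>0$ and an absolute constant $C$ with the following property. If
$v\in H^1(D,N)$ has energy at most $\eps_1$ and $F\in C_c^\infty(D,\CC^n)$, then there is
$s\in H^1\cap L^\infty(D,\CC^n)$ with
\begin{equation}\label{eq:test}
\Pi s=s,\qquad\Pi\,\db s=\Pi F,\qquad\norm{s}_{L^4}\le C\norm{F}_{L^{4/3}} .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:L4}]
First let $v$ solve $\tau(v)=f$ weakly on the Euclidean disc $D$, with energy at most $\eps_1$. Fix
$\chi\in C_c^\infty(D)$ with $\chi=1$ on $D_{3/4}$. Given $F$, take $s$ from Lemma \ref{lem:test} and test
the equation with $\phi=\chi s$. The right side of \eqref{eq:weak} vanishes, because $s$ is tangent. Also
$\int v_x\cdot\phi_y-v_y\cdot\phi_x=0$, and $\partial v\cdot\db s=\partial v\cdot F$ because $\partial v$ is
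tangent. Thus
\[
-\int\chi f\cdot s=\int\langle dv,d\phi\rangle=4\int\partial v\cdot\db\phi
=4\int\chi\,\partial v\cdot F+4\int(\db\chi)\,\partial v\cdot s .
\]
It follows that $|\int\chi\,\partial v\cdot F|\le C(\norm{f}_{L^2}+\norm{dv}_{L^2})\norm{F}_{L^{4/3}}$ for
all $F$. By duality,
\[
\norm{dv}_{L^4(D_{3/4})}\le C\big(\norm{f}_{L^2(D)}+\norm{dv}_{L^2(D)}\big).
\]

Now return to $(M,g)$. As the curvature is constant, a ball $B_\rho$ with $\rho\le r$ is conformal to $D$,
with a length factor comparable to $\rho$ and with $B_{\rho/2}$ mapped into $D_{3/4}$. Therefore
\[
\int_{B_{\rho/2}}|dv|^4\le C\rho^2\Big(\int_{B_\rho}|f|^2\Big)^2+C\rho^{-2}\Big(\int_{B_\rho}|dv|^2\Big)^2 .
\]
Sum over the balls centred at a maximal $\rho/2$-separated set, whose overlap is bounded by an absolute
constant. This gives
\[
\int_M|dv|^4\le C\rho^2\norm{f}_{L^2}^4+C\rho^{-2}E(v,g)^2 .
\]
Choose $\rho^{-2}=r^{-2}+\norm{f}_{L^2}^2$.
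\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:test}}

We recall the basic properties of the Cauchy transform $\mathcal Cf=\frac1{\pi z}*f$ on $\CC$; see
\cite[Chapter 4]{AIM}. It satisfies $\norm{\mathcal Cf}_{L^4}\le c_0\norm{f}_{L^{4/3}}$, and by Liouville's
theorem $\mathcal Cf$ is the only solution of $\db s=f$ in $L^4(\CC)$. If $f\in L^{4/3}\cap L^4$, then
$\norm{d\,\mathcal Cf}_{L^2}=2\norm{f}_{L^2}$. In that case $\mathcal Cf$ is also continuous and tends to zero
at infinity, because the kernel lies in $L^{4/3}+L^4$.

\smallskip\noindent\emph{Step 1: a solution for smooth maps.}
Let $v\in C^\infty(\overline D,N)$ have energy at most $2\eps_1$. Extend it by $v(z)=v(1/\bar z)$ for
$|z|>1$. The extension is Lipschitz on $\CC$ and has twice the energy. Put
\[
\omega=(\db\Pi)\Pi-\Pi(\db\Pi)\in L^2\cap L^\infty(\CC).
\]
As $|\omega|\le C(N)|dv|$, we can fix $\eps_1(N)$ so that
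$\norm{\omega}_{L^2}\le\min\{\frac12,\frac1{2c_0}\}$. Differentiating $\Pi^2=\Pi$ gives
$\Pi(\db\Pi)\Pi=0$, and hence
\begin{equation}\label{eq:algebra}
\omega\Pi-\Pi\omega=\db\Pi,\qquad\Pi\omega\Pi=0 .
\end{equation}
The map $s\mapsto\mathcal C(\omega s+\Pi F)$ is a contraction of $L^4(\CC,\CC^n)$. So the equation
\begin{equation}\label{eq:dbar}
\db s=\omega s+\Pi F
\end{equation}
has exactly one solution in $L^4$, and $\norm{s}_{L^4}\le2c_0\norm{F}_{L^{4/3}}$. The right side of
\eqref{eq:dbar} lies in $L^{4/3}\cap L^4$. Hence $s$ is continuous, vanishes at infinity and has
$ds\in L^2$. By \eqref{eq:algebra},
\[
\db(\Pi s)=(\db\Pi+\Pi\omega)s+\Pi F=\omega\,\Pi s+\Pi F ,
\]
so $\Pi s=s$ by uniqueness. Then $\Pi\omega s=0$, and \eqref{eq:test} holds.

\smallskip\noindent\emph{Step 2: a bound independent of $v$.}
The two terms on the right of \eqref{eq:dbar} are orthogonal, so
\begin{equation}\label{eq:ds}
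\norm{ds}_{L^2}^2=4\norm{\omega s}_{L^2}^2+4\norm{\Pi F}_{L^2}^2\le\norm{s}_{L^\infty}^2+4\norm{F}_{L^2}^2 .
\end{equation}
Since $\bar s$ is tangent, $\bar s\cdot\db s=\bar s\cdot F$; the coefficient $\omega$ drops out. In polar
coordinates about any point $z_0$ we have $2e^{-i\theta}\db=\partial_r+\frac ir\partial_\theta$. Therefore
\[
-\tfrac12\partial_r|s|^2=\Rea\Big(\frac ir\,\bar s\cdot\partial_\theta s\Big)
-2\Rea\big(e^{-i\theta}\,\bar s\cdot F\big).
\]
On almost every circle, subtracting the mean of $\bar s$ and using Wirtinger's inequality gives
$|\int\bar s\cdot\partial_\theta s\,d\theta|\le\int|\partial_\theta s|^2\,d\theta$. Integrating with respect to
$d\theta\,dr$ over $(0,2\pi)\times(0,\infty)$, we find
\[
\pi|s(z_0)|^2\le\norm{ds}_{L^2}^2+2\norm{s}_{L^\infty}\int_\CC\frac{|F(z)|}{|z-z_0|}\,dx\,dy .
\]
Take the supremum over $z_0$ and insert \eqref{eq:ds}. Since $\pi>1$, this bounds $\norm{s}_{L^\infty}$, and
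then $\norm{ds}_{L^2}$, in terms of $F$ alone.

\smallskip\noindent\emph{Step 3: general maps.}
Let $v$ be as in the lemma. Choose $v_j\in C^\infty(\overline D,N)$ with energy at most $2\eps_1$ that
converge to $v$ in $H^1$ and almost everywhere. The corresponding projections $\Pi_j$ converge to $\Pi$
boundedly almost everywhere. By Step 2, the fields $s_j$ are bounded in $H^1\cap L^\infty(D)$. So a
subsequence converges weakly in $H^1(D)$ and almost everywhere to some $s\in H^1\cap L^\infty(D)$. All three
relations in \eqref{eq:test} pass to the limit. \qed

\end{document}
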